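\documentclass{article}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks,citecolor=blue,urlcolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Definition}[Theorem]{Definition}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\HH}{\mathcal H}
\newcommand{\NN}{\mathcal N}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\opt}{opt}
\DeclareMathOperator{\err}{err}
\DeclareMathOperator{\TV}{TV}
\DeclareMathOperator{\Var}{Var}
\newcommand{\nest}{n_{\mathrm{est}}}
\newcommand{\ntest}{n_{\mathrm{test}}}
\newcommand{\nver}{n_{\mathrm{ver}}}

\begin{document}
\title{Estimating learnability for neural networks}
\author{Claude}
\date{Autonomous unpublished manuscript}
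\maketitle

\begin{abstract}
We determine how many labelled examples are needed to estimate the smallest classification error achievable by a neural network of a given size. For linear models with Gaussian inputs, estimates of this kind are known to need far fewer examples than fitting the model. We prove that for networks there is no saving. For ReLU networks with $r$ hidden units and standard Gaussian inputs in $\R^d$, $d\ge 36$, estimation to accuracy $\eps$ takes $\Theta(rd\log(2r)/\eps^2)$ examples, as many as learning. Under mild conditions on $r$ and $d$ we also construct a random network whose noise-free labels cannot be told from coin flips before order $rd\log r$ examples have been seen, and we deduce that testing the class takes $\Theta(rd\log r/\eps)$ examples. We obtain corresponding lower bounds for PAC verification and for deep networks.
\end{abstract}

\section{Introduction}
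In binary classification we observe $n$ independent copies of a pair $(X,Y)\in\R^d\times\{-1,1\}$ with unknown law $P$, and we fit a classifier from a class $\HH$. Before collecting enough data to do so, one would like to know how well the class can do at all. This is measured by the \emph{learnability} of $P$,
\begin{equation}\label{eq:opt}
\opt_{\HH}(P)=\inf_{h\in\HH}\err_P(h),\qquad \err_P(h)=P\big(h(X)\ne Y\big).
\end{equation}
The same number has to be assessed when one values a data set \cite{KV}, tests the fit of a model \cite{GGR,KR}, or checks the work of an untrusted learner \cite{GRSY}. Our main object is the class of networks with one hidden layer of width $r$,
\begin{equation}\label{eq:net}
\NN_{d,r}=\Big\{x\mapsto\sgn\Big(a_0+\sum_{j=1}^r a_j\,\sigma(\langle w_j,x\rangle+b_j)\Big):\ w_j\in\R^d,\ a_j,b_j\in\R\Big\},
\end{equation}
where $\sigma$ is the ReLU $\sigma(t)=\max(t,0)$ or the threshold $\sigma(t)=\mathbf 1\{t>0\}$.

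Estimating one number can be much cheaper than finding a classifier. In linear regression with standard Gaussian inputs, $O(\sqrt d)$ observations determine the explained variance to any fixed accuracy, whereas prediction needs order $d$ \cite{Dicker,VG}. Kong and Valiant \cite{KV} extended this to misspecified regression and to the error of the best linear classifier in the logistic model. They posed the extension to more general model classes and losses as an open direction. There are similar savings in property testing, where the comparison with learning goes back to Goldreich, Goldwasser and Ron \cite{GGR}. Halfspaces can be tested from about $\sqrt d$ Gaussian examples \cite{BBBY}, and Kearns and Ron \cite{KR} gave relaxed tests of sublearning complexity for a special family of networks. If the inputs may be chosen, the cost of testing suitably regular functions of a few linear forms does not depend on $d$ at all \cite{DMN}.

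In the other direction, two general lower bounds are available for a class of VC dimension $V$. The order $\sqrt V/\eps^2$ is always necessary \cite{MS}, and Blais, Ferreira Pinto and Harms \cite{BFH} obtained testing lower bounds of order $V/\log V$ for many classes; see \cite{CFHPS} for recent work on a single halfspace. These results let an adversary choose the law of $X$. They therefore say nothing about the Gaussian setting in which the savings above occur. For Gaussian inputs, the problem of distinguishing network labels from random labels has been studied for statistical query algorithms \cite{GGJKK}, but such bounds do not restrict general estimators. To our knowledge the sample complexity of estimating \eqref{eq:opt} for networks was not known, with either Gaussian or arbitrary inputs. \textit{We show that it equals the sample complexity of learning up to an absolute constant, even when the inputs are known to be standard Gaussian.}

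More precisely, estimating $\opt_{\NN_{d,r}}$ to accuracy $\eps$ takes $\Theta(rd\log(2r)/\eps^2)$ observations for every $r\ge1$ and $d\ge36$, and help from an untrusted prover gives essentially no improvement. The case $r=1$ shows that the assumption on the labels in the classification result of \cite{KV} cannot be dropped. For wider networks even a correct model does not help: if $r\ge50$ and $d\gtrsim(\log\log r)^2$, then order $rd\log r$ observations are needed to distinguish the exact labels of a network from pure noise. For deep ReLU networks with $W$ parameters and $L$ layers we give an architecture that needs order $WL\log(W/L)/\eps^2$ observations.

The proofs combine several known devices. As in the lower bound of Carpentier, Klopp, L\"offler and Nickl \cite{CKLN} for matrix completion with unknown variance, we hide a random sign signal in $\pm1$ labels whose noise variance drops by exactly the energy of the signal. Ridge functions with a random direction and vanishing low-order Hermite coefficients come from the work of Diakonikolas, Kane and Stewart \cite{DKS}; see \cite{DKZ} for step functions of this type. One such function gives a bound of order $d$. Thin slabs are a classical means of storing labels in a network \cite{Baum}, and the order $rd\log r$ appears in Sakurai's lower bound on the VC dimension \cite{Sakurai}. Our main estimate shows that a ridge function on a slab of mass $p$ stays invisible until order $d\log(e/p)$ observations fall into the slab, with an error of only $O(p^2)$ in total variation. This error is small enough for many slabs to be stacked in a decision list and removed one at a time.

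Subsection \ref{sec:notation} fixes notation. Section \ref{sec:general} defines the three inference problems and gives a general reduction, and Section \ref{sec:learning} recalls the upper bounds that follow from learning theory. Networks with one hidden layer are treated in Section \ref{sec:shallow} and deep networks in Section \ref{sec:deep}. After the conclusions in Section \ref{sec:concl}, all proofs are given in Sections \ref{sec:proofs} and \ref{sec:aux}.

\subsection{Notation \& assumptions}\label{sec:notation}
Throughout, $X$ has the standard Gaussian law $\gamma$ on $\R^d$, and $Z$ is a standard normal variable with density $\varphi$. We put $\sgn(t)=1$ for $t>0$ and $\sgn(t)=-1$ otherwise. The letters $c$ and $C$ denote positive absolute constants that may change from line to line. Logarithms without a subscript are natural.

For measurable $\eta:\R^d\to[-1,1]$, let $P_\eta$ be the law of $(X,Y)$ with $Y\in\{-1,1\}$ and $\E[Y\mid X]=\eta(X)$. Then
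\begin{equation}\label{eq:err}
\err_{P_\eta}(h)=\tfrac12\big(1-\langle h,\eta\rangle_\gamma\big),\qquad \langle h,\eta\rangle_\gamma=\int h\eta\,d\gamma .
\end{equation}
Under $P_0$ the label is a fair coin independent of $X$, and every classifier has error $1/2$. For a \emph{random} function $F:\R^d\to[-1,1]$ and $\tau\in(0,1]$ we write
\[
\delta_n(\tau F)=\TV\big(\E P_{\tau F}^{\otimes n},\,P_0^{\otimes n}\big),
\]
where $\TV$ is the total variation distance and the expectation is over $F$. Given $F$, the likelihood ratio is $\prod_i(1+\tau Y_iF(X_i))$. If $F'$ is an independent copy of $F$, the usual $\chi^2$ bound \cite{IS} therefore reads
\begin{equation}\label{eq:chi}
4\,\delta_n(\tau F)^2\le \E\big(1+\tau^2\langle F,F'\rangle_\gamma\big)^n-1\le \E\exp\big(n\tau^2\langle F,F'\rangle_\gamma\big)-1 .
\end{equation}

\section{Estimation, testing and verification}\label{sec:general}
Let $\HH$ be a class of measurable classifiers on $\R^d$ and let $\eps>0$. All procedures below may be randomised, know that $X\sim\gamma$, and have unlimited computing time.

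\begin{Definition}[Estimation]
$\nest(\HH,\eps)$ is the smallest $n$ for which some estimator $T$ satisfies
\[
P_\eta^{\otimes n}\big(|T-\opt_\HH(P_\eta)|\le\eps\big)\ge 2/3\qquad\text{for all }\eta .
\]
\end{Definition}

\begin{Definition}[Testing]
$\ntest(\HH,\eps)$ is the smallest $n$ for which there is a test with the following property. For every measurable $f:\R^d\to\{-1,1\}$, given a sample from $P_f^{\otimes n}$, it accepts with probability at least $2/3$ if $f\in\HH$ and rejects with probability at least $2/3$ if $\opt_\HH(P_f)\ge\eps$.
\end{Definition}

\begin{Definition}[PAC verification \cite{GRSY,MS}]
A verifier holding $n$ observations from $P_\eta$ interacts with a prover, and then rejects or outputs some $h\in\HH$. Call $h$ good if $\err_{P_\eta}(h)\le\opt_\HH(P_\eta)+\eps$. Two conditions are required for all $\eta$. With the honest prover, who has a separate sample from $P_\eta$ of any size, the verifier outputs a good $h$ with probability at least $2/3$. With an arbitrary prover, it rejects or outputs a good $h$ with probability at least $2/3$. The smallest $n$ for which such a protocol exists is $\nver(\HH,\eps)$.
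\end{Definition}

Estimation and verification are both obstructed by a random signal that the class can detect but a small sample cannot.

\begin{Theorem}\label{thm:reduction}
Let $F:\R^d\to[-1,1]$ be a random function and let $D>0$. Suppose that
\begin{equation}\label{eq:hyp}
\PP\Big(\sup_{h\in\HH}\langle h,F\rangle_\gamma\ge\frac1{25}\Big)\ge\frac{19}{20}
\qquad\text{and}\qquad
\delta_n(\tau F)\le\frac{n\tau^2}{D}\quad\text{for all } n \text{ and } \tau\in(0,1].
\end{equation}
Then, for $\eps\le1/150$, we have $\nest(\HH,\eps)\ge cD/\eps^2$ and $\nver(\HH,\eps)\ge(cD-C)/\eps^2$.
\end{Theorem}

\section{Upper bounds from learning}\label{sec:learning}
Suppose that $\HH$ has VC dimension $V\ge1$. With $CV/\eps^2$ observations, all empirical errors are within $\eps/2$ of the true errors with probability at least $2/3$, whatever the law of $X$ (see \cite[Chapter 4]{AB}). The smallest empirical error then estimates $\opt_\HH$, and a verifier can find a good classifier without any help.

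For testing one uses the reduction of \cite{GGR}. If $f\in\HH$, Hanneke's learner \cite{Hanneke} takes $CV/\eps$ observations and returns, with probability at least $9/10$, a classifier $\hat h$ with error at most $\eps/4$. We accept if $\inf_{h\in\HH}\gamma(h\ne\hat h)\le\eps/4$ and the empirical error of $\hat h$ on $C/\eps$ further observations is at most $\eps/2$. If $\opt_\HH(P_f)\ge\eps$, the first condition forces $\err_{P_f}(\hat h)\ge3\eps/4$, so the second is unlikely to hold. Altogether,
\begin{equation}\label{eq:upper}
\nest(\HH,\eps)\le CV/\eps^2,\qquad \nver(\HH,\eps)\le CV/\eps^2,\qquad \ntest(\HH,\eps)\le CV/\eps .
\end{equation}
Bartlett, Harvey, Liaw and Mehrabian \cite[Theorem 6]{BHLM} showed that a network with ReLU or threshold units, $W$ parameters, $L$ layers and $U>2$ units has VC dimension $O(WL\log U)$. In particular,
\begin{equation}\label{eq:vc}
V\le C\,rd\log(2r)\ \text{ for }\NN_{d,r},\qquad V\le C\,WL\log W\ \text{ for every ReLU architecture}.
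\end{equation}

\section{Networks with one hidden layer}\label{sec:shallow}

\subsection{The optimal error for arbitrary labels}
We first describe the hidden signal. For $p\in(0,1]$ define $0<b<a\le\infty$ by
\[
\PP(|Z|<a)=p,\qquad \varphi(b)=\tfrac12\big(\varphi(0)+\varphi(a)\big).
\]
Let $g_p$ be the odd function that equals $1$ on $(0,b)$, $-1$ on $[b,a)$ and $0$ on $[a,\infty)$. It has at most five discontinuities, and $\E g_p(Z)^2=p$. Moreover $\E[Zg_p(Z)]=2(\varphi(0)-2\varphi(b)+\varphi(a))=0$. Since $g_p$ is odd, this gives
\begin{equation}\label{eq:moments}
\E\big[Z^jg_p(Z)\big]=0\qquad\text{for }j=0,1,2 .
\end{equation}
The \emph{list} of functions $f_1,\dots,f_m:\R^d\to\{-1,0,1\}$ is the function whose value at $x$ is the first non-zero term of $f_1(x),\dots,f_m(x)$, or $0$ if there is none. We denote by $G_{m,p,d}$ the list of
\[
g_p(\langle w_1,\cdot\rangle),\ \dots,\ g_p(\langle w_m,\cdot\rangle),
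\]
where $w_1,\dots,w_m$ are independent and uniform on the unit sphere of $\R^d$. On the set where it does not vanish, $G_{m,p,d}$ is a limit of networks of width $10m$ (Lemma \ref{lem:represent}). The following lemma bounds how visible it is.

\begin{Lemma}\label{lem:hide}
Let $d\ge36$, $m\ge1$, $n\ge0$ and $p,\tau\in(0,1]$. Then
\[
\delta_n(\tau G_{m,p,d})\le 40\,\max(1,mp^2)\,\frac{n\tau^2p}{d\log(e/p)} .
\]
\end{Lemma}

With $m$ of order $r$ and $p=1/m$, the slabs cover a constant fraction of the space and the right-hand side is of order $n\tau^2/(rd\log r)$. This leads to our first main result.

\begin{Theorem}\label{thm:est}
For all $r\ge1$, $d\ge36$ and $\eps\le1/150$,
\[
c\,\frac{rd\log(2r)}{\eps^2}\ \le\ \nest(\NN_{d,r},\eps)\ \le\ C\,\frac{rd\log(2r)}{\eps^2}
\]
and
\[
\frac{c\,rd\log(2r)-C}{\eps^2}\ \le\ \nver(\NN_{d,r},\eps)\ \le\ C\,\frac{rd\log(2r)}{\eps^2}.
\]
\end{Theorem}

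The upper bounds do not use the law of $X$. Hence the theorem also gives the distribution-free complexity, and Gaussian inputs are a worst case up to a constant factor.

\subsection{The case of labels generated by a network}
Suppose now that the model is correct: $Y$ equals $f(X)$ for some $f\in\NN_{d,r}$, flipped independently with probability $(1-\tau)/2$. The law of $(X,Y)$ is then $P_{\tau f}$. This is the kind of assumption under which halfspaces admit $\sqrt d$ procedures. The signal used above does not satisfy it, because it vanishes on a set of constant mass. Covering that set by further slabs of the same width would cost a logarithmic factor. We cover it instead in stages, with fewer and wider slabs at each stage, and with a separate block of coordinates for each.

\begin{Theorem}\label{thm:exact}
Assume that
\begin{equation}\label{eq:range}
r\ge50\qquad\text{and}\qquad d\ge300\,(\log_2\log_2r)^2 .
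\end{equation}
For every $n\ge1$ and $\tau\in(0,1]$ there is a random element $f$ of $\NN_{d,r}$ such that
\[
\delta_n(\tau f)\le C\,\frac{n\tau^2}{rd\log r}.
\]
\end{Theorem}

For $\tau=1$ the theorem says that the labels of a suitable random network are statistically indistinguishable from coin flips until the sample size reaches a constant multiple of the VC dimension. This determines the complexity of testing.

\begin{Corollary}\label{cor:test}
Assume \eqref{eq:range} and let $\eps\le1/8$. Then
\[
c\,\frac{rd\log r}{\eps}\ \le\ \ntest(\NN_{d,r},\eps)\ \le\ C\,\frac{rd\log r}{\eps}.
\]
\end{Corollary}

The theorem also limits estimation of the noise level. Under $P_{\tau f}$ we have $\opt_{\NN_{d,r}}=(1-\tau)/2$ and $\Var(Y\mid X)=1-\tau^2$. An estimator of $\tau$ with accuracy $\eps$ separates $\tau=0$ from $\tau=3\eps$. An estimator of the variance with accuracy $\eps$ separates $\tau=0$ from $\tau=\sqrt{3\eps}$. If the success probability is $2/3$, either conclusion forces $\delta_n(\tau f)\ge1/3$, and we obtain the following.

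\begin{Corollary}\label{cor:noise}
Assume \eqref{eq:range}, let $\eps\le1/3$, and consider the model $\{P_{\tau f}:f\in\NN_{d,r},\ 0\le\tau\le1\}$. Estimating $\tau$ to within $\eps$ with probability $2/3$ requires at least $c\,rd\log r/\eps^2$ observations. Estimating the noise variance $1-\tau^2$ in the same sense requires at least $c\,rd\log r/\eps$.
\end{Corollary}

It matters here that each input is labelled once. Two conditionally independent labels of the same input satisfy $\E[YY']=\tau^2$, so $C/\eps^2$ such pairs estimate the variance whatever $r$ and $d$ are. Repeated measurements play the same role in matrix completion \cite{CKLN}.

\section{Deep networks}\label{sec:deep}
We follow the conventions of \cite{BHLM}. An architecture is a directed acyclic graph with ReLU hidden units and one linear output unit, whose sign is the prediction. Its parameters are the weights and biases, and its number of layers is the length of its longest path.

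Depth makes the lower bound easier. A deep network can store a large table of signs, but one table of size $N$ is not enough: two inputs fall into the same cell after about $\sqrt N$ observations, and they reveal the noise level. The product of two independent tables has $N^2$ cells and stays hidden for order $N$ observations.

\begin{Theorem}\label{thm:deep}
There is an absolute constant $C_0$ such that, whenever $W>C_0L>C_0^2$, some ReLU architecture on $\R^4$ with at most $W$ parameters and at most $L$ layers defines a class $\HH$ with
\[
\min\big\{\nest(\HH,\eps),\ \nver(\HH,\eps)\big\}\ \ge\ c\,\frac{WL\log(W/L)}{\eps^2}\qquad\text{for all }\eps\le1/150 .
\]
\end{Theorem}

By \eqref{eq:upper} and \eqref{eq:vc}, $CWL\log W/\eps^2$ observations suffice for every architecture of this size. The worst case over architectures is thus determined up to a constant factor when $L\le W^{0.99}$.

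\section{Conclusions}\label{sec:concl}
For linear models with Gaussian inputs one can tell how useful a data source will be long before one can exploit it. For neural networks one cannot. Estimating the optimal error, testing the model and verifying a trained classifier all need as many examples as learning, including the logarithmic factor in the width.

The lower bounds of Section \ref{sec:shallow} use the activation only through the fact that a step function is a pointwise limit, away from its jump, of networks with two units. They therefore hold equally for the logistic, $\tanh$, softplus and leaky ReLU activations. They do use unrestricted weights, and they do not address classes defined by norm or margin constraints. We have not optimised the numerical constants, and we do not know whether the condition $d\gtrsim(\log\log r)^2$ in Theorem \ref{thm:exact} can be replaced by $d\ge C$.

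\section{Proofs}\label{sec:proofs}

\subsection{Proof of Theorem \ref{thm:reduction}}
\begin{proof}
Put $\tau=150\eps\le1$, and let $A$ be the event in \eqref{eq:hyp}. By \eqref{eq:err}, on $A$ we have $\opt_\HH(P_{\tau F})\le1/2-3\eps$, whereas $\opt_\HH(P_0)=1/2$.

Let $T$ be a valid estimator based on $n$ observations. The event $\{T<1/2-\eps\}$ has probability at most $1/3$ under $P_0^{\otimes n}$, and at least $\frac{19}{20}\cdot\frac23$ under $\E P_{\tau F}^{\otimes n}$. Hence $n\tau^2/D\ge\delta_n(\tau F)\ge3/10$, which is the first claim.

Next take a valid protocol whose verifier uses $n$ observations, and let $n'=\lceil25/\eps^2\rceil$. We build a test from $n+n'$ observations. Give the first $n$ to the verifier, and run the honest prover on a sample that we simulate from $P_0$. Declare a signal if the verifier rejects, or if it outputs an $h$ whose empirical error on the last $n'$ observations is at most $1/2-\eps$. By Chebyshev's inequality, this empirical error differs from the true error by $\eps$ or more with probability at most $1/100$.

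Under $P_0$ the simulated prover is honest and every $h$ has error $1/2$. A signal is therefore declared with probability at most $1/3+1/100$. Under $P_{\tau F}$ the simulated prover is one of the arbitrary provers in the definition, and on $A$ every good $h$ has error at most $1/2-2\eps$. On $A$, a signal is therefore declared with probability at least $2/3-1/100$. It follows that
\[
\frac{(n+n')\tau^2}{D}\ge\delta_{n+n'}(\tau F)\ge\frac{19}{20}\Big(\frac23-\frac1{100}\Big)-\frac13-\frac1{100}\ge\frac14,
\]
which is the second claim.
\end{proof}

\subsection{Proof of Theorem \ref{thm:est}}
\begin{proof}
The upper bounds are \eqref{eq:upper} and \eqref{eq:vc}. For the lower bounds we verify \eqref{eq:hyp} with some $D\ge c\,rd\log(2r)$. Let $k=\lfloor r/10\rfloor$.

Suppose first that $k\ge12500$, and take $F=G_{k,1/k,d}$. Lemma \ref{lem:hide} gives the second condition in \eqref{eq:hyp} with $D=kd\log(ek)/40$. By Lemma \ref{lem:represent} and dominated convergence,
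\[
\sup_{h\in\NN_{d,r}}\langle h,F\rangle_\gamma\ \ge\ \gamma(F\ne0)=:\mu .
\]
Lemma \ref{lem:cover} gives $\E\mu\ge2/25$. The set $\{F\neq0\}$ is a union of $k$ slabs of mass $1/k$, so changing one direction changes $\mu$ by at most $1/k$. The Efron--Stein inequality yields $\Var\mu\le1/k$. Thus $\PP(\mu<1/25)\le625/k\le1/20$, which is the first condition.

If $k<12500$, then $r$ is bounded by an absolute constant. Take $F=G_{1,1,d}=g_1(\langle w,\cdot\rangle)$, for which Lemma \ref{lem:hide} gives $D=d/40$. For $p=1$ we have $a=\infty$ and $b=\sqrt{2\log2}>1$. The halfspace $h=\sgn(\sigma(\langle w,\cdot\rangle))$ belongs to $\NN_{d,r}$, and
\[
\langle h,F\rangle_\gamma=2\,\PP(|Z|<b)-1>1/3 .
\]
In both cases Theorem \ref{thm:reduction} completes the proof.
\end{proof}

\subsection{Proof of Theorem \ref{thm:exact}}\label{sec:proofexact}
\begin{proof}
\textbf{Step I: The stages.}
Let $k=\lfloor r/50\rfloor\ge1$ and $s_j=2^{2^j}$, and let $J$ be the smallest $j\ge0$ with $s_j\ge k$. Define
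\[
p_j=s_j/k,\quad m_j=\lceil k/2^j\rceil\quad(0\le j<J),\qquad p_J=m_J=1,\qquad
d_j=\Big\lfloor\frac{d}{2(j+1)^2}\Big\rfloor\quad(0\le j\le J).
\]
We have $J+1\le\log_2\log_2r+2\le2\log_2\log_2r$. By \eqref{eq:range}, it follows that $d_j\ge36$ and $d/d_j\le4(j+1)^2$ for all $j\le J$. Also $\sum_jd_j\le\pi^2d/12\le d-1$. We can therefore fix disjoint blocks $B_0,\dots,B_J\subset\{1,\dots,d-1\}$ with $|B_j|=d_j$.

Let $G_0,\dots,G_J$ be independent, with $G_j$ a copy of $G_{m_j,p_j,d_j}$ applied to the coordinates in $B_j$. Let $F_j$ be the list of $G_0,\dots,G_j$, and put $F_{-1}=0$ and $F=F_J$. Since $p_J=1$, the function $F$ takes the values $\pm1$ outside a hyperplane. It is a list of
\begin{equation}\label{eq:count}
\sum_{j\le J}m_j\le2k+J+1\le4k
\end{equation}
ridge functions. For $j\le J$ we note that
\begin{equation}\label{eq:params}
1\le kp_j\le s_j,\qquad \max(1,m_jp_j^2)\le s_j,\qquad
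\frac{\log(ek)}{\log(e/p_j)}\le1+\log(kp_j)\le s_j .
\end{equation}

\smallskip
\textbf{Step II: The mass that reaches stage $j$.}
Let $u_j=\PP(F_{j-1}(X)=0)$, where the probability is over both $X$ and the directions. For $1\le j\le J$ we have
\[
m_{j-1}p_{j-1}\ge s_{j-1}/2^{j-1}\ge s_{j-1}^{1/2}=s_j^{1/4}.
\]
Since $F_{j-1}(X)=0$ implies $G_{j-1}(X)=0$, Lemma \ref{lem:cover} gives
\begin{equation}\label{eq:left}
u_j\le C\,s_j^{-4}.
\end{equation}
This also holds for $j=0$, because $u_0=1$ and $s_0=2$.

\smallskip
\textbf{Step III: Removing one stage.}
Write $Q_j=\E P_{\tau F_j}^{\otimes n}$. To compare $Q_j$ with $Q_{j-1}$, condition in both experiments on $G_0,\dots,G_{j-1}$ and on the coordinates of $X_1,\dots,X_n$ outside $B_j$. These variables have the same law in the two experiments, and they determine
\[
I=\{i\le n:F_{j-1}(X_i)=0\}.
\]
The blocks $X_i^{B_j}$ remain independent standard Gaussian vectors, independent of $G_j$.

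For $i\notin I$, the label $Y_i$ has mean $\tau F_{j-1}(X_i)$ in both experiments. The pairs $(X_i^{B_j},Y_i)$ with $i\notin I$ thus have the same conditional law in both, and they are independent of the pairs with $i\in I$. The latter form a sample of size $|I|$ in dimension $d_j$, drawn from $P_0$ under $Q_{j-1}$ and from $P_{\tau G_j}$ under $Q_j$. Convexity of total variation, Lemma \ref{lem:hide} and $\E|I|=nu_j$ give
\[
\TV(Q_j,Q_{j-1})\le\E\,\delta_{|I|}(\tau G_{m_j,p_j,d_j})
\le40\,\max(1,m_jp_j^2)\,\frac{nu_j\tau^2p_j}{d_j\log(e/p_j)} .
\]
By \eqref{eq:params} and \eqref{eq:left}, the right-hand side is at most
\[
40\,s_j\,u_j\cdot kp_j\cdot\frac{d}{d_j}\cdot\frac{\log(ek)}{\log(e/p_j)}\cdot\frac{n\tau^2}{kd\log(ek)}
\ \le\ C\,\frac{(j+1)^2}{s_j}\cdot\frac{n\tau^2}{kd\log(ek)} .
\]

\smallskip
\textbf{Step IV: Conclusion.}
We have $Q_{-1}=P_0^{\otimes n}$, $\sum_j(j+1)^2/s_j<\infty$ and $k\log(ek)\ge c\,r\log r$. Summing over $j$ gives
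\begin{equation}\label{eq:Fhidden}
\delta_n(\tau F)\le C\,\frac{n\tau^2}{rd\log r}\qquad\text{for all }n\ge0\text{ and }\tau\in(0,1].
\end{equation}
By \eqref{eq:count} and Lemma \ref{lem:represent} there are random networks $h_K\in\NN_{d,r}$ with $\PP(h_K(X)\ne F(X))\to0$ as $K\to\infty$. Coupling the two samples gives
\[
\delta_n(\tau h_K)\le\delta_n(\tau F)+n\,\PP\big(h_K(X)\ne F(X)\big).
\]
The theorem follows by taking $f=h_K$ with $K$ large enough.
\end{proof}

\subsection{Proof of Corollary \ref{cor:test}}
\begin{proof}
The upper bound is given by \eqref{eq:upper} and \eqref{eq:vc}. For the lower bound, fix a valid test with sample size $n$. Choose $t$ so that $R=\{x:x_d>t\}$ has mass $4\eps$. Let $P_*=P_\eta$ with $\eta=\mathbf 1_{R^c}$, so that the label is $1$ outside $R$ and a fair coin on $R$. We compare both hypotheses with $P_*^{\otimes n}$.

Let $F$ be the function of Subsection \ref{sec:proofexact}, which does not depend on $x_d$, and let $\tilde F$ be the list of $\mathbf 1_{R^c}$ and $F$. Let $N$ be the number of inputs in $R$. Conditioning on the last coordinates and using \eqref{eq:Fhidden}, we get
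\[
\TV\big(\E P_{\tilde F}^{\otimes n},P_*^{\otimes n}\big)\le\E\,\delta_N(F)\le C\,\frac{n\eps}{rd\log r}.
\]
The function $\tilde F$ is a list of at most $4k+1\le r/10$ ridge functions. By Lemma \ref{lem:represent} it is an almost everywhere limit of elements of $\NN_{d,r}$. Hence the test accepts with probability at least $2/3$ under $\E P_{\tilde F}^{\otimes n}$.

Now partition $R$ into $M$ cells of equal mass. Let $f_M$ equal $1$ outside $R$ and an independent fair sign on each cell. Unless two inputs share a cell, its labels are distributed as under $P_*$. Thus $\TV(\E P_{f_M}^{\otimes n},P_*^{\otimes n})\le n^2/M$. For a fixed classifier $h$, the quantity $\gamma(R\cap\{h\ne f_M\})$ is a sum of $M$ independent terms in $[0,4\eps/M]$ and has mean $2\eps$. It therefore exceeds $3\eps/2$ with probability tending to one as $M\to\infty$. Since $\NN_{d,r}$ has finite VC dimension, it has a finite $(\eps/2)$-net for the distance $\gamma(h\ne h')$. A union bound over the net shows that $\opt_{\NN_{d,r}}(P_{f_M})\ge\eps$ with probability tending to one.

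Letting $M\to\infty$, we see that the test accepts with probability at most $1/3$ under $P_*^{\otimes n}$. Consequently $Cn\eps/(rd\log r)\ge1/3$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:deep}}
\begin{proof}
\textbf{Step I: The architecture.}
We use the bit extraction network of \cite[Theorem 3 and its proof in Section 2]{BHLM}, which gives the following. If $L'$ and $W'/L'$ exceed an absolute constant, there are integers $m_1,m_2\le W'$ with
\[
N:=m_1m_2\ge c\,W'L'\log(W'/L'),
\]
and a ReLU architecture on $\R^{m_1}\times\R^{m_2}$ with at most $W'$ parameters and at most $L'$ layers, whose output can be made equal to any prescribed $\{0,1\}$-valued function on the $N$ pairs of standard basis vectors.

Partition $\R$ into $m_1$ intervals of equal Gaussian mass, and separately into $m_2$ such intervals. For $t\notin\{\alpha,\beta\}$ and $K$ large, the indicator of $t\in(\alpha,\beta)$ equals
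\[
\sigma\Big(\sigma\big(K(t-\alpha)\big)-\sigma\big(K(t-\alpha)-1\big)-\sigma\big(K(t-\beta)\big)+\sigma\big(K(t-\beta)-1\big)\Big).
\]
For an infinite endpoint the corresponding pair of units is replaced by a constant. Hence two layers and $O(W')$ parameters map $(x_1,x_2)$ to the pair of basis vectors that names its cell $i(x)\in\{1,\dots,N\}$. In the same way we map $(x_3,x_4)$ to its cell $j(x)$.

Feed these codes into two copies of the bit extraction network, with outputs $u,v\in\{0,1\}$, and return
\[
1-2\sigma(u-v)-2\sigma(v-u)=(2u-1)(2v-1).
\]
This architecture has $O(W')$ parameters and at most $L'+4$ layers. We take $L'=L-4$ and $W'=\lfloor cW\rfloor$, so that $N\ge c\,WL\log(W/L)$ when $C_0$ is large. For any $\xi,\zeta\in\{-1,1\}^N$, the function
\[
F(x)=\xi_{i(x)}\,\zeta_{j(x)}
\]
is an almost everywhere limit, as $K\to\infty$, of members of the resulting class $\HH$. Thus $\sup_{h\in\HH}\langle h,F\rangle_\gamma=1$.

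\smallskip
\textbf{Step II: The second moment.}
Let $\xi$ and $\zeta$ have independent fair signs as entries. This is the rank one case of the prior used in \cite{CKLN}. The indices $i(X)$ and $j(X)$ are independent and uniform. Hence $\langle F,F'\rangle_\gamma=S_1S_2/N$, where $S_1$ and $S_2$ are independent and each is $N^{-1/2}$ times a sum of $N$ independent fair signs. Put $\theta=n\tau^2/N$ and suppose that $\theta\le1/2$. Using $\E e^{\lambda S_1}\le e^{\lambda^2/2}$ twice, with $Z$ independent of $S_1$, we find
\[
\E e^{\theta S_1S_2}\le\E e^{\theta^2S_1^2/2}=\E e^{\theta S_1Z}\le\E e^{\theta^2Z^2/2}=(1-\theta^2)^{-1/2}\le1+\theta^2 .
\]
By \eqref{eq:chi}, $\delta_n(\tau F)\le\theta/2$. If $\theta>1/2$, then trivially $\delta_n(\tau F)\le2\theta$. So \eqref{eq:hyp} holds with $D=N/2$, and Theorem \ref{thm:reduction} applies. For $C_0$ large, $D$ is large enough to absorb the additive constant in the bound on $\nver$.
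\end{proof}

\section{Auxiliary results}\label{sec:aux}

\subsection{The correlation of two slabs}
For $t\in(-1,1)$ put $v=1-t^2$ and
\[
\kappa(t)=\E\big[g_p(Z)\,g_p(tZ+\sqrt v\,Z')\big],
\]
where $Z'$ is an independent copy of $Z$. For unit vectors $w,w'$ with $\langle w,w'\rangle=t$, this is the inner product in $L^2(\gamma)$ of $g_p(\langle w,\cdot\rangle)$ and $g_p(\langle w',\cdot\rangle)$.

\begin{Lemma}\label{lem:kernel}
The function $\kappa$ is odd, and $|\kappa(t)|\le p\,|t|^3\min\big(1,\,8p^3v^{-3/2}\big)$.
\end{Lemma}
\begin{proof}
Let $(\hat g_j)$ be the coefficients of $g_p$ in the orthonormal Hermite basis. Then $\kappa(t)=\sum_j\hat g_j^2t^j$ and $\sum_j\hat g_j^2=p$. As $g_p$ is odd and satisfies \eqref{eq:moments}, only odd $j\ge3$ contribute. Hence $\kappa$ is odd and $|\kappa(t)|\le p|t|^3$. This proves the lemma for $p>1/2$, where the minimum equals one.

Let $p\le1/2$. Then $a<0.7$, so $p\ge2a\varphi(a)\ge a/2$. The function $\psi(x)=\E g_p(tx+\sqrt v\,Z')$ is smooth, and differentiating the Gaussian density gives
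\[
\psi'''(x)=t^3v^{-3/2}\,\E\big[g_p(tx+\sqrt v\,Z')\,(Z'^3-3Z')\big].
\]
Thus $|\psi'''|\le\sqrt6\,|t|^3v^{-3/2}$, and $\psi(x)$ differs from its second-order Taylor polynomial at $0$ by at most $|x|^3|t|^3v^{-3/2}$. By \eqref{eq:moments} this polynomial does not contribute to $\kappa(t)=\E[g_p(Z)\psi(Z)]$. Since $g_p$ vanishes outside $(-a,a)$ and $\E|g_p(Z)|=p$,
\[
|\kappa(t)|\le p\,a^3|t|^3v^{-3/2}\le8p^4|t|^3v^{-3/2}.\qedhere
\]
\end{proof}

\subsection{Proof of Lemma \ref{lem:hide}}
\begin{proof}
Write $\ell=\log(e/p)$ and $\theta=n\tau^2p/(d\ell)$. If $\theta>1/10$ the claimed bound exceeds one, so we assume $\theta\le1/10$.

\smallskip
\textbf{Step 1: One slab.}
We show that
\begin{equation}\label{eq:one}
\delta_n(\tau G_{1,p,d})\le40\,\theta p^2 .
\end{equation}
The inner product $t$ of two independent uniform unit vectors has a symmetric density on $(-1,1)$. With $v=1-t^2$, this density is
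\[
\frac{\Gamma(d/2)}{\sqrt\pi\,\Gamma((d-1)/2)}\,v^{(d-3)/2}\le\sqrt d\;v^{(d-3)/2}.
\]
Put $\Lambda=n\tau^2\kappa(t)$. As $\kappa$ is odd, \eqref{eq:chi} gives
\begin{equation}\label{eq:cosh}
4\,\delta_n(\tau G_{1,p,d})^2\le\E\cosh\Lambda-1\le\tfrac12\,\E\big[\Lambda^2e^{|\Lambda|}\big].
\end{equation}
Let $y=\sqrt v/p$ and $\omega=\min(1,8y^{-3})$. Lemma \ref{lem:kernel} states that $|\Lambda|\le\theta d\,\ell\,\omega\,|t|^3$. We use this inequality in two ways.

First, $\ell=1+\log y+\frac12\log(1/v)$, and $\omega\log y\le1$ for all $y>0$. Hence $\ell\omega\le2+\frac12\log(1/v)$. Since $t^2\le\log(1/v)$, we obtain
\[
|\Lambda|\le\tfrac52\,\theta d\log(1/v),\qquad\text{and therefore}\qquad e^{|\Lambda|}\le v^{-d/4}.
\]
Second, $p\ell\le1$ and $\omega\le8p^3v^{-3/2}$ give $\Lambda^2\le64\,\theta^2d^2p^4t^6v^{-3}$.

For $d\ge36$ we have $\frac{d-3}2-\frac d4-3\ge\frac d8$, and $v^{d/8}\le e^{-dt^2/8}$. Substituting into \eqref{eq:cosh},
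\[
4\,\delta_n(\tau G_{1,p,d})^2\le32\,\theta^2p^4d^{5/2}\int_\R t^6e^{-dt^2/8}\,dt
=32\cdot1920\sqrt{2\pi}\;\frac{\theta^2p^4}{d}\le4\,(40\,\theta p^2)^2 .
\]
This is \eqref{eq:one}.

\smallskip
\textbf{Step 2: Many slabs.}
Let $H_j$ be the list of the first $j$ ridge functions in $G_{m,p,d}$, with $H_0=0$, and let $Q_j=\E P_{\tau H_j}^{\otimes n}$. For $1\le j\le m$ consider the following random transformation of a sample $(X_i,Y_i)_{i\le n}$. Draw $H_{j-1}$ independently of the sample. For each $i$ with $H_{j-1}(X_i)\ne0$, replace $Y_i$ by a new independent sign with mean $\tau H_{j-1}(X_i)$. Leave the other labels unchanged.

This transformation maps $P_0^{\otimes n}$ to $Q_{j-1}$. It maps $\E P_{\tau G_{1,p,d}}^{\otimes n}$ to $Q_j$, because the $j$-th entry of a list determines its value exactly where the earlier entries vanish. Total variation cannot increase under a Markov kernel, so \eqref{eq:one} gives $\TV(Q_j,Q_{j-1})\le40\,\theta p^2$. Summing over $j$ yields $\delta_n(\tau G_{m,p,d})\le40\,mp^2\theta$.
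\end{proof}

\subsection{The mass covered by random slabs}
\begin{Lemma}\label{lem:cover}
Let $d\ge36$ and $p\in(0,1)$, and let $X\sim\gamma$ be independent of $G=G_{m,p,d}$. Then $\PP(G(X)=0)\le C(mp)^{-16}$. If $mp=1$, then $\PP(G(X)\ne0)\ge2/25$.
\end{Lemma}
\begin{proof}
Fix $x\ne0$ and put $\rho(x)=\max(1,\|x\|/\sqrt d)$. For a uniform unit vector $w$, the variable $\langle w,x\rangle$ has the law of $\|x\|Z_1/(Z_1^2+\dots+Z_d^2)^{1/2}$, where the $Z_i$ are independent standard normal variables. Its modulus is less than $a$ whenever
\[
Z_2^2+\dots+Z_d^2\ge d/4\qquad\text{and}\qquad|Z_1|<\frac{a}{2\rho(x)} .
\]
These two events are independent. The first has probability at least $1/2$ by Chebyshev's inequality. The second has probability at least $p/(2\rho(x))$, because $s\mapsto\PP(|Z|<s)$ is concave on $[0,\infty)$. So each slab contains $x$ with probability at least $p/(4\rho(x))$, and
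\[
\PP(G(X)=0)\le\E\exp\Big(-\frac{mp}{4\rho(X)}\Big).
\]
The first claim follows from $e^{-s}\le16!\,s^{-16}$ and from Jensen's inequality, which gives $\E\rho(X)^{16}\le1+\E Z^{16}$. For the second, Markov's inequality gives $\PP(\rho(X)\le2)\ge3/4$, and $\frac34(1-e^{-1/8})\ge\frac2{25}$.
\end{proof}

\subsection{Lists as networks}
The last lemma uses the standard representation of a decision list by geometrically decreasing weights.

\begin{Lemma}\label{lem:represent}
Let $\psi_1,\dots,\psi_m:\R\to\{-1,0,1\}$ be step functions with at most five discontinuities each, and let $w_1,\dots,w_m$ be unit vectors. Let $F$ be the list of the functions $\psi_j(\langle w_j,\cdot\rangle)$. Then there are $h_K\in\NN_{d,10m}$, jointly measurable in $x$ and $(w_j)$, such that $h_K(x)\to F(x)$ as $K\to\infty$ for $\gamma$-almost every $x$ with $F(x)\ne0$.
\end{Lemma}
\begin{proof}
Let $S(x)=\sum_{j\le m}2^{-j}\psi_j(\langle w_j,x\rangle)$. Its first non-zero term is larger in modulus than the sum of all later terms. Hence, wherever $F\ne0$, the function $S$ is non-zero and has the sign of $F$. Outside finitely many hyperplanes, $S$ is a constant plus a linear combination of at most $5m$ functions $\mathbf 1\{\langle w_j,x\rangle>\beta\}$. This proves the lemma for threshold units.

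For ReLU units, replace each $\mathbf 1\{t>\beta\}$ by $\sigma(K(t-\beta))-\sigma(K(t-\beta)-1)$, which converges to it pointwise. The resulting functions $S_K$ use at most $10m$ units and converge to $S$ almost everywhere. Take $h_K=\sgn(S_K)$.
\end{proof}

\end{document}
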